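\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\ee}{\operatorname{e}}

\begin{document}
\title{Monochromatic simplices of almost full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(\R^n,\triangle^k)$ be the least number of colors needed to color $\R^n$ without a monochromatic regular unit $k$-dimensional simplex. For fixed $k$, this number grows exponentially with $n$, but the known lower bounds reduce to a constant when $k$ is proportional to $n$. Kupavskii, Sagdeev and Zakharov asked whether $\chi(\R^{2n},\triangle^n)$ tends to infinity.

We show that $\chi(\R^{2n},\triangle^n)>\exp(n^{1/9}/3)$ for large $n$, and that a stretched exponential bound holds for all $k\le n-n^{13/14}$. In particular, for any fixed number of colors, the smallest dimension that forces a monochromatic $\triangle^k$ is $(1+o(1))k$.

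The proof has two parts of independent interest. First, for every simplex of codimension at least two, we pass from arbitrary colorings to measurable sets with no loss in density. Second, we prove that an almost isotropic and not too concentrated measure on the sphere is supported on a set containing almost a full orthonormal basis.
\end{abstract}

\section{Introduction}

\subsection{Euclidean Ramsey theory}

For a finite set $\M$ in a Euclidean space, the \emph{chromatic number} $\chi(\R^n,\M)$ is the least number of colors in a coloring of $\R^n$ with no monochromatic isometric copy of $\M$. Its study goes back to Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. The basic example is the vertex set $\triangle^k$ of the regular unit $k$-dimensional simplex.

Frankl and R\"odl~\cite{FR87,FR90} proved that $\chi(\R^n,\triangle^k)$ grows exponentially with $n$ for every fixed $k$. Kupavskii, Sagdeev and Zakharov~\cite{KSZ} obtained a much better dependence on $k$, namely
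\begin{equation}\label{eq:ksz}
\chi\big(\R^{(k+1)m},\triangle^k\big)\ge \frac{(1.239\ldots+o(1))^m}{k+1}\qquad\text{as } m\to\infty.
\end{equation}
The constant was recently improved by Akhiiarov, Koshelev, Kupavskii and Raigorodskii~\cite{AKKR}.

Far less is known about large simplices. The argument behind~\eqref{eq:ksz} gives each vertex its own block of coordinates, and it says nothing in $\R^n$ unless $k=O(n/\log n)$. For larger $k$, the only estimate we are aware of is $\chi(\R^n,\triangle^k)\ge (n+1)/k$, obtained by applying the pigeonhole principle to $\triangle^n$. The first open problem in~\cite{KSZ} asks what happens in this range, and in particular whether $\chi(\R^{2n},\triangle^n)$ tends to infinity. The pigeonhole bound only shows that this number is at least $3$.

We answer this question in the affirmative. In fact, the simplex may occupy all but a vanishing fraction of the dimensions.

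\begin{Theorem}\label{th:main}
For all sufficiently large $n$ and all $1\le k\le n-n^{13/14}$, we have
\[
\chi(\R^n,\triangle^k)>\exp\big((1-k/n)^{3/2}\,n^{1/9}\big).
\]
In particular, $\chi(\R^{2n},\triangle^n)>\exp(n^{1/9}/3)$ for all sufficiently large $n$.
\end{Theorem}

Let $n(k,r)$ be the smallest $n$ such that every $r$-coloring of $\R^n$ contains a monochromatic copy of $\triangle^k$. Clearly $n(k,r)\ge k$, while the two estimates above give $n(k,r)\le rk$ and $n(k,r)=O(k\log(rk))$. Since $\frac19-\frac32\cdot\frac1{14}=\frac1{252}$, Theorem~\ref{th:main} determines this function asymptotically, even for a superpolynomial number of colors.

\begin{Theorem}\label{th:dim}
If $k$ is sufficiently large and $r\le\exp(k^{1/252})$, then $k\le n(k,r)\le k+2k^{13/14}$.
\end{Theorem}

Some polynomial codimension is necessary for a bound of this strength, because
\begin{equation}\label{eq:upper}
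\chi(\R^n,\triangle^k)\le (n+2)^{n-k+1}\qquad\text{for all } 1\le k\le n,
\end{equation}
see Section~\ref{sec:large}. We have not optimized the exponents $1/9$ and $13/14$. We expect $\chi(\R^{2n},\triangle^n)$ to be exponential in $n$, but we do not prove this.

\subsection{From colorings to measurable sets}

Analytic methods apply naturally to measurable color classes. For simplices, see the bounds of Castro-Silva, de Oliveira Filho, Slot and Vallentin~\cite{CSSV}. For two-point configurations, the gap between measurable and arbitrary colorings was recently bridged by Davies~\cite{Davies} in dimensions at least four and by OpenAI~\cite{OpenAI} in the plane. We need a version for simplices of small codimension. The \emph{upper density} of a measurable set $A\subset\R^n$ is the upper limit of its density in the balls $B(0,L)$ as $L\to\infty$.

\begin{Theorem}\label{th:transfer}
Let $\M\subset\R^n$ consist of $k+1$ affinely independent points, where $1\le k\le n-2$. If $\chi(\R^n,\M)\le r$, then some Borel set $A\subset\R^n$ of upper density at least $1/r$ contains no isometric copy of $\M$.
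\end{Theorem}

From~\cite{OpenAI} we borrow the idea of taking an invariant random coloring and projecting it onto the functions that vary continuously under translations. The rigidity theorem used there concerns measures invariant under the abelian group of planar rotations, and such invariance is not available for the non-amenable rotation groups in higher dimensions. We replace it with an explicit average over a two-dimensional sphere (Lemma~\ref{lem:char}).

\subsection{Orthonormal vectors in isotropic sets}

Any $k+1$ pairwise orthogonal radii of a sphere of radius $1/\sqrt2$ end in a copy of $\triangle^k$. Zakharov~\cite{Zakharov} proved that a subset of $S^{d-1}$ without $k$ orthonormal vectors has measure at most $\exp(-c\min\{\sqrt d,d/k\})$. His proof selects the vectors one by one and controls the successive equators by hypercontractivity, a technique also used by Klartag and Regev~\cite{KR}. For $k$ proportional to $d$ this bound is a constant. This is unavoidable, since a cap of constant measure need not contain $d/2$ orthonormal vectors.

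We show that such obstructions disappear once the second moments are right. Let $\sigma$ denote the uniform probability measure on a sphere. A \emph{density} is a Borel function $f\ge0$ on $S^{d-1}$ with $\int f\,d\sigma=1$. Its deviation from isotropy is measured by the traceless matrix
\[
M(f)=\int f(y)\,(d\,yy^T-I)\,d\sigma(y).
\]
We write $|B|$ for the Frobenius norm of a matrix $B$.

\begin{Theorem}\label{th:sphere}
There is an absolute constant $c>0$ with the following property. Let $d_0>d_1$ be positive integers, $\gamma=d_1/d_0$, and $\log d_0\le D\le c(\gamma^4d_0)^{1/8}$. If $f$ is a density on $S^{d_0-1}$ with $f\le e^{D/3}$ and $|M(f)|\le c\gamma^2$, then $\{f>0\}$ contains $d_0-d_1$ orthonormal vectors.
\end{Theorem}

We follow the scheme of~\cite{Zakharov}. The new point is that, for a suitable random choice of the next vector, almost isotropy is inherited by its equator (Lemma~\ref{lem:step}). To apply Theorem~\ref{th:sphere} in $\R^n$, we use the freedom to move the sphere: a density increment argument finds a sphere on which a given set is almost isotropic.

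\section{Tools}

All constants in the $O$-notation are absolute. In Sections~\ref{sec:slices} and~\ref{sec:step}, the dimension $d$ exceeds a large absolute constant.

\subsection{Slices of a sphere}\label{sec:slices}

Norms $\|\cdot\|_p$ are taken with respect to $\sigma$. By Beckner's hypercontractive inequality~\cite{Beckner}, every spherical harmonic $Y$ of degree $m$ satisfies
\begin{equation}\label{eq:hyper}
\|Y\|_p\le(p-1)^{m/2}\|Y\|_2\qquad\text{for all } p\ge2.
\end{equation}
By Minkowski's inequality, the same holds for matrices whose entries are harmonics of degree $m$.

Let $f\le e^D$ be a density on $S^{d-1}$, where $D\ge2$. Put $M=M(f)$, and let $f=\sum_m f_m$ be the expansion into spherical harmonics, regarded as homogeneous harmonic polynomials. H\"older's inequality gives the first of the following bounds. Taking $G=f_m$ and using~\eqref{eq:hyper} gives the second:
\begin{equation}\label{eq:level}
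\int f|G|\,d\sigma\le e\|G\|_D,\qquad \|f_m\|_2\le eD^{m/2}.
\end{equation}
For a traceless symmetric matrix $B$, we have $\int (y^TBy)(d\,yy^T-I)\,d\sigma=\frac2{d+2}B$. Hence
\begin{equation}\label{eq:f2}
f_2(y)=\frac{d+2}2\,y^TMy,\qquad \|f_2\|_2^2=\frac{d+2}{2d}|M|^2.
\end{equation}

For a unit vector $x$, let $\Pi_x=I-xx^T$. Denote by $[B]_x$ the orthogonal projection of a symmetric matrix $B$ onto the space of traceless symmetric matrices supported on $x^\perp$. Fix a \emph{height} $0\le\tau\le1/\sqrt2$, and define
\begin{align*}
q(x)&=\int f\big(\tau x+\sqrt{1-\tau^2}\,u\big)\,d\sigma(u),\\
N(x)&=\int f\big(\tau x+\sqrt{1-\tau^2}\,u\big)\big((d-1)uu^T-\Pi_x\big)\,d\sigma(u),
\end{align*}
where $u$ ranges over the unit sphere of $x^\perp$. If $q(x)>0$, then $f^x(u)=f(\tau x+\sqrt{1-\tau^2}\,u)/q(x)$ is a density on that sphere, and $M(f^x)=N(x)/q(x)$.

Both $q$ and $N$ are linear in $f$. Let $q_m,N_m$ be the contributions of $f_m$, and let $q_{>\ell},N_{>\ell}$ be those of $f_{>\ell}=\sum_{m>\ell}f_m$. Put $\beta_j=\big(\tau^2+\frac j{d-1}\big)^{j/2}$.

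\begin{Lemma}\label{lem:slice}
We have $q_0=1$, $N_0=N_1=0$, and $N_2=(1-\tau^2)\frac{d+2}{d+1}[M]_x$. If $\tau=0$, then $q_2=-f_2/(d-1)$, and $q_m$ and $N_m$ vanish for odd $m$. Moreover, if $\log d\le D\le d^{1/8}$ and $\ell=\lceil D\rceil+2$, then for all $p\ge2$,
\begin{align*}
\|q_m\|_p&\le e\beta_m(pD)^{m/2} &&(1\le m\le\ell),\\
\|N_m\|_p&\le 2emD\,\beta_{m-2}(pD)^{(m-2)/2} &&(3\le m\le\ell),\\
\|q_{>\ell}\|_2+\|N_{>\ell}\|_2&\le e^{2D}\beta_{\ell-2}.
\end{align*}
\end{Lemma}

\begin{proof}
Let $P_j^d$ be the Gegenbauer polynomial of degree $j$ for $S^{d-1}$, normalized by $P_j^d(1)=1$. We use two standard facts, see~\cite{Muller}. The first is separation of variables: the degree $j$ component of $u\mapsto f_m(\tau x+\sqrt{1-\tau^2}\,u)$ has the form $(1-\tau^2)^{j/2}P^{d+2j}_{m-j}(\tau)Y_j(u)$, where $Y_j$ does not depend on $\tau$. Letting $\tau\to1$ in Taylor's formula shows that $Y_0=f_m(x)$ and $Y_2(u)=\frac12u^T[\nabla^2f_m(x)]_xu$. Therefore
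\[
q_m(x)=P_m^d(\tau)f_m(x),\qquad
N_m(x)=\frac{1-\tau^2}{d+1}P_{m-2}^{d+4}(\tau)\,[\nabla^2f_m(x)]_x .
\]
Together with~\eqref{eq:f2}, this gives the exact formulas in the statement.

The second fact is Laplace's formula $P^d_j(\tau)=\int_{S^{d-2}}(\tau+i\sqrt{1-\tau^2}\,u_1)^j\,d\sigma(u)$. The base has modulus at most $\min\{1,\sqrt{\tau^2+u_1^2}\}$, and $\|u_1\|_j^2\le j/(d-1)$ by~\eqref{eq:hyper}. Hence $|P^d_{j'}(\tau)|\le\beta_j$ whenever $j'\ge j\ge1$, and the same holds for $P^{d+4}_{j'}$. The bound on $q_m$ now follows from~\eqref{eq:hyper} and~\eqref{eq:level}.

A homogeneous harmonic polynomial $Y$ of degree $m$ satisfies $\|\nabla Y\|_2^2=m(2m+d-2)\|Y\|_2^2$. Applying this twice gives $\|\nabla^2f_m\|_2\le2m(d+1)\|f_m\|_2$ for $m\le \ell$. The entries of $\nabla^2f_m$ are harmonics of degree $m-2$, so the bound on $N_m$ follows in the same way.

Finally, $\|f_{>\ell}\|_2\le e^{D/2}$, and so $\|q_{>\ell}\|_2\le\beta_{\ell-2}e^{D/2}$. We also have $N_{>\ell}(x)=\frac{d-1}{1-\tau^2}[B(x)]_x$, where $B(x)$ is the average of $f_{>\ell}(y)yy^T$ over the slice $\langle y,x\rangle=\tau$. The function being averaged has $L^2$-norm at most $e^{D/2}$ and no harmonics of degree at most $\ell-2$. Thus $\|N_{>\ell}\|_2\le2d\beta_{\ell-2}e^{D/2}$. It remains to recall that $d\le e^D$.
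\end{proof}

\subsection{Choosing the next vector}\label{sec:step}

In this section $\tau=0$, so $f^x$ is the normalized restriction of $f$ to the equator of $x$.

\begin{Lemma}\label{lem:step}
Let $\log d\le D\le d^{1/8}$, and let $f\le e^D$ be a density on $S^{d-1}$ with $|M|\le1/100$, where $M=M(f)$. Choose $x$ at random with density $fq/Z$, where $Z=\int fq\,d\sigma$. Then
\[
\E\,|M(f^x)|^2\le\Big(1+\frac3d\Big)|M|^2+O\Big(\frac{D^8}{d^2}\Big),\qquad
\E\log\frac1{q(x)}\le\frac3d|M|^2+O\Big(\frac{D^4}{d^2}\Big).
\]
\end{Lemma}

\begin{proof}
Let $\nu=f\,d\sigma$, and write $\|\cdot\|_\nu$ for the norm in $L^2(\nu)$. By Lemma~\ref{lem:slice},
\[
q=1-\frac{f_2}{d-1}+q',\qquad N=\frac{d+2}{d+1}[M]_x+N',
\]
where $q'$ and $N'$ collect the contributions of all degrees $m\ge4$. For $m\le\ell$, we use the bound $\|G\|_\nu\le\sqrt e\,\|G\|_{2D}$ from~\eqref{eq:level}. The estimates of Lemma~\ref{lem:slice} with $p=2D$ decrease geometrically in $m$, since $D^3\le d^{3/8}$. For the tails, we use $\|G\|_\nu\le e^{D/2}\|G\|_2$ and $\beta_{\ell-2}\le d^{-D/3}$. This gives
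\begin{equation}\label{eq:errors}
\|q'\|_\nu=O(D^4/d^2),\qquad \|N'\|_\nu=O(D^3/d),\qquad \|q-1\|_\nu=O(D^2/d).
\end{equation}

In particular, by~\eqref{eq:f2},
\[
Z=1-\frac{\|f_2\|_2^2}{d-1}+\int q'\,d\nu\ge1-\frac2d|M|^2-O(D^4/d^2)\ge0.99 .
\]
The function $t\log t$ is convex, so $\E\log q(x)=Z^{-1}\int q\log q\,d\nu\ge\log Z$. The second inequality of the lemma follows.

For the first one, put $M'=M(f^x)$ and expand
\begin{equation}\label{eq:expand}
\E|M'|^2=|M|^2+2\langle M,\E M'-M\rangle+\E|M'-M|^2 .
\end{equation}
Consider a random orthogonal pair $(x,y)$ with density $f(x)f(y)/Z$ with respect to the invariant measure on such pairs. Its distribution is symmetric, and both marginals have density $fq/Z$. Consequently,
\[
\E M'=\E\big((d-1)yy^T-I+xx^T\big)=\E\big(d\,xx^T-I\big).
\]
By~\eqref{eq:f2}, this implies
\[
\langle M,\E M'-M\rangle=\frac{2d}{(d+2)Z}\operatorname{Cov}_\nu(f_2,q).
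\]
The main part of this covariance is negative. Indeed, if $s^2$ is the variance of $f_2$ under $\nu$, then
\begin{equation}\label{eq:cov}
\operatorname{Cov}_\nu(f_2,q)\le-\frac{s^2}{d-1}+s\|q'\|_\nu\le d\,\|q'\|_\nu^2=O(D^8/d^3).
\end{equation}

It remains to bound the last term of~\eqref{eq:expand}. Call $x$ \emph{bad} if $|q'(x)|>1/100$. By~\eqref{eq:f2}, we have $|f_2|/(d-1)\le1/100$ everywhere. So $q=O(|q'|^2)$ at bad points, and $x$ is bad with probability $O(\|q'\|_\nu^2)=O(D^8/d^4)$. Since $|M'-M|\le d$ always holds, bad points contribute $O(D^8/d^2)$.

At all other points $q\ge0.98$, so they contribute at most
\[
\frac1Z\int_{q\ge0.98}\frac{|N-qM|^2}{q}\,d\nu\le1.04\,\|N-qM\|_\nu^2\le1.04\Big(\big\|[M]_x-M\big\|_\nu+O(D^3/d)\Big)^2,
\]
where we used~\eqref{eq:errors}. As $M$ is traceless,
\[
|[M]_x-M|^2=2|Mx|^2-\frac{d-2}{d-1}(x^TMx)^2\le2|Mx|^2 .
\]
Moreover, $\int|Mx|^2d\nu=\operatorname{tr}\big(M^2(I+M)\big)/d\le1.01|M|^2/d$. Hence $\E|M'-M|^2\le3|M|^2/d+O(D^8/d^2)$. Substituting this and~\eqref{eq:cov} into~\eqref{eq:expand} completes the proof.
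\end{proof}

\subsection{Discontinuous characters}

Let $F\subset\R$ be a countable field that contains the square roots of its positive elements. A \emph{character} of $F^n$ is any homomorphism from this additive group to the unit circle. For $w\in F^n$, let $L_w$ be the set of characters $\xi$ such that $t\mapsto\xi(tw)$ is continuous on $F$ in the usual topology.

We write $\ee(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. We need the following form of Weyl's inequality, see~\cite[Proposition~4.3]{GT}. For every $c>0$ there is $Q$ such that, if the average of $\ee(\theta j+\alpha j^2)$ over an interval of at least $cN$ integers in $[1,N]$ has modulus at least $c$, then $\|b\alpha\|\le Q/N^2$ and $\|b\theta\|\le Q/N$ for some integer $1\le b\le Q$.

\begin{Lemma}\label{lem:char}
Let $w_1,w_2,w_3\in F^n$ be orthonormal, and let $U$ be a non-empty open subset of the unit sphere in their span. For all positive $\rho\in F$ and $\eta>0$, there are finitely supported probability measures $\pi_1,\pi_2,\dots$ on $U\cap F^n$ such that
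\[
\limsup_{s\to\infty}\Big|\int\xi(\rho u)\,d\pi_s(u)\Big|\le\eta\qquad\text{for every character }\xi\notin L_{w_1}.
\]
\end{Lemma}

\begin{proof}
Put $u(t,z)=tw_1+\sqrt z\,w_2+\sqrt{1-t^2-z}\,w_3$. After changing the signs of the $w_i$ if necessary, we can find intervals $I,J\subset(0,1)$ and a rational $a>0$ such that $u(vt,v^2z)\in U$ for all $t\in I$, $z\in J$ and $v\in[1,1+a]$.

Given a large integer $N$ and $v\in F\cap[1,1+a)$, let $m_v(\xi)$ be the average of $\xi\big(\rho\,u(vj/N,v^2l/N^2)\big)$ over all integers $j\in NI$ and $l\in N^2J$. Write $\xi(\rho vw_1/N)=\ee(\theta)$. Each term of the average has the form $\ee(\theta j)A(l)B(j^2+l)$, where $A$ and $B$ are bounded by $1$ and supported on $N^2J$ and $[0,2N^2]$, respectively. The sum of these terms equals
\[
\int_0^1\Big(\sum_{j\in NI}\ee(\theta j+\alpha j^2)\Big)\Big(\sum_lA(l)\ee(\alpha l)\Big)\Big(\sum_hB(h)\ee(-\alpha h)\Big)\,d\alpha .
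\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\[
|m_v(\xi)|\le C_J\sup_\alpha\big|\E_{j\in NI}\ee(\theta j+\alpha j^2)\big|,
\]
where $C_J$ depends only on $J$. So there is an integer $Q=Q(I,J,\eta)$ such that $|m_v(\xi)|>\eta/2$ implies $\|b\theta\|\le Q/N$ for some $1\le b\le Q$.

Fix an integer $K\ge4Q/\eta$ and a large $N$ divisible by $K\cdot Q!$. Then $|m_v(\xi)|>\eta/2$ implies $\|N\theta/K\|\le Q/K\le\eta/4$. In other words, the value $\psi(v)=\xi(\rho vw_1/K)$ then lies in a fixed arc of normalized length $\eta/2$. Note that $\psi$ is a discontinuous character of $F$ if $\xi\notin L_{w_1}$.

Let $(\Phi_s)$ be a F\o lner sequence in the countable abelian group $F/a\Z$, regarded as a sequence of finite subsets of $F\cap[1,1+a)$. These sets equidistribute in the interval, because a non-trivial continuous character of $\R/a\Z$ is non-trivial on $F/a\Z$. For $t\in F\cap(0,a)$, addition of $t$ modulo $a$ almost preserves $\Phi_s$. It differs from ordinary addition only on a proportion $t/a+o(1)$ of its elements. Hence
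\[
|\psi(t)-1|\cdot\limsup_{s\to\infty}\big|\E_{v\in\Phi_s}\psi(v)\big|\le2t/a .
\]
If $\psi$ is discontinuous, then $|\psi(t)-1|$ stays away from zero along some sequence $t\to0^+$, and so $\E_{v\in\Phi_s}\psi(v)\to0$. The same applies to each non-zero power of $\psi$. By Weyl's criterion, the values $\psi(v)$, $v\in\Phi_s$, equidistribute on the circle. Therefore $\limsup_s\E_{v\in\Phi_s}|m_v(\xi)|\le\eta$. We let $\pi_s$ be the distribution of $u(vj/N,v^2l/N^2)$ for independent uniform $v\in\Phi_s$, $j$ and $l$.
\end{proof}

\section{Applications}

\subsection{Orthonormal vectors in isotropic sets}

Here we prove Theorem~\ref{th:sphere}. Its assumptions imply $d_1\ge\gamma^4d_0\ge(D/c)^8$. So if $c$ is small, then every $d$ with $d_1\le d\le d_0$ is large and satisfies $\log d\le D\le d^{1/8}$. For a density $f$ on $S^{d-1}$, define the potential
\[
\Psi(f)=\log\sup f+w_d\,|M(f)|^2,\qquad\text{where } w_d=10^4D\,(d/d_1)^4 .
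\]
Both summands are non-negative. Hence $\Psi(f)\le D$ implies $f\le e^D$ and $|M(f)|\le1/100$, and Lemma~\ref{lem:step} applies. We have $\sup f^x\le\sup f/q(x)$ and
\[
w_{d-1}\Big(1+\frac3d\Big)+\frac3d\le e^{-1/d}w_d+\frac3d\le w_d .
\]
Thus, whenever $d>d_1$ and $\Psi(f)\le D$, there is a vector $x$ with $f(x)>0$, $q(x)>0$ and
\[
\Psi(f^x)\le\Psi(f)+O(w_dD^8/d^2).
\]

The initial density has potential at most $D/3+10^4c^2D\le2D/3$. The sum of the error terms over $d_1<d\le d_0$ is $O\big(D^9/(\gamma^4d_0)\big)=O(c^8D)$, which is at most $D/3$ for small $c$. So the potential never exceeds $D$, and we can pass to an equator $d_0-d_1$ times. Each chosen vector belongs to the original set $\{f>0\}$ and is orthogonal to all previous ones. This completes the proof.

\subsection{From colorings to measurable sets}

Here we prove Theorem~\ref{th:transfer}. Write $\M=\{p_0,\dots,p_k\}$, and choose the field $F$ so that $\M\subset F^n$. Since $k<n$, every isometric copy of $\M$ is a translate of $R\M$ for some $R\in SO(n)$. The group $SO(n,F)$ is dense in $SO(n)$.

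Let $\Omega$ be the set of all $r$-colorings of $F^n$ without monochromatic copies of $\M$. It is non-empty and compact in the product topology. The abelian group $F^n$ acts on it by translations, so it carries an invariant probability measure. Let $T_x$ be the corresponding unitary operators on $L^2(\Omega)$. For some color, the indicator $f$ of the event that the origin has this color satisfies $\E f\ge1/r$.

Let $\mathcal H$ be the closed subspace of all $\phi\in L^2(\Omega)$ such that $T_x\phi\to\phi$ as $x\to0$ in $F^n$. Let $g$ be the orthogonal projection of $f$ onto $\mathcal H$, and put $h=f-g$. The space $\mathcal H$ contains the constants. It is also closed under taking real parts and truncating to $[0,1]$, and these operations do not increase the distance to $f$. Hence $0\le g\le1$ and $\E g=\E f$.

By the spectral theorem, $T_x=\int\xi(x)\,d\mathsf P(\xi)$ for a projection-valued measure $\mathsf P$ on the characters of $F^n$. Let $C$ be the set of continuous characters. This set and all the sets $L_w$ are Borel. By dominated convergence, the range of $\mathsf P(C)$ lies in $\mathcal H$, and so $\mathsf P(C)h=0$.

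We first observe that, for every $\eta>0$,
\begin{equation}\label{eq:generic}
\text{the vectors } w\in F^n \text{ with } \|\mathsf P(L_w)h\|>\eta \text{ lie in finitely many hyperplanes.}
\end{equation}
Indeed, take $s$ such vectors in general position, meaning that any $n$ or fewer of them are linearly independent. A character that is continuous along $n$ independent directions belongs to $C$. So each character outside $C$ lies in fewer than $n$ of the corresponding sets $L_w$, which gives $s\eta^2\le n\|h\|^2\le n$. Hence there is a maximal family of such vectors in general position. Every other such vector lies in the span of at most $n-1$ of its members.

We now replace $f$ with $g$ one vertex at a time. For $R\in SO(n,F)$ and $0\le j\le k+1$, put
\[
I_j(R)=\E\Big(\prod_{a<j}T_{Rp_a}f\prod_{a\ge j}T_{Rp_a}g\Big).
\]
We claim that for all $j$ and $\eta>0$, there is an open dense set $O\subset SO(n)$ such that $I_j\le\eta$ on $O\cap SO(n,F)$. The proof is by downward induction on $j$, starting from $I_{k+1}\equiv0$.

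Suppose that $O$ works for $I_{j+1}$ and $\eta$. Translating $\M$ by a vector of $F^n$ does not change these functions. So we may assume that the origin is the projection of $p_j$ onto the affine hull of the other vertices. That hull has codimension $n-k+1\ge3$. Hence there are orthonormal $w_1,w_2,w_3\in F^n$, orthogonal to all $p_a$ with $a\ne j$, such that $p_j=\rho w_3$ for some positive $\rho\in F$. Let $O'$ consist of those $R\in O$ for which $Rw_1$ avoids the hyperplanes from~\eqref{eq:generic}. This set is open and dense.

Fix $R\in O'\cap SO(n,F)$. For a unit vector $u\in F^n$ in the span of the $w_i$ and close to $w_3$, let $S_u\in SO(n,F)$ be the rotation in the plane of $w_3$ and $u$ that takes $w_3$ to $u$. It fixes all $p_a$ with $a\neq j$. Let $G$ be the product of the factors with $a\ne j$ in $I_j(R)$, so $0\le G\le1$. For all such $u$ in a small neighborhood $U$ of $w_3$, we have $RS_u\in O$, and therefore
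\[
\E\big(G\cdot T_{\rho Ru}f\big)=I_{j+1}(RS_u)\le\eta .
\]
Shrinking $U$, we may also assume that $\|T_{\rho Ru}g-T_{Rp_j}g\|\le\eta$.

Write $f=g+\mathsf P(L_{Rw_1})h+\phi$. The middle term has norm at most $\eta$. The function $\phi$ has norm at most $1$, and its spectral measure vanishes on $L_{Rw_1}$. Apply Lemma~\ref{lem:char} to the vectors $Rw_i$ and the set $RU$. By Fatou's lemma, some convex combination of the functions $T_{\rho Ru}\phi$, $u\in U\cap F^n$, has norm at most $2\eta$. Taking the same combination of the displayed inequalities gives $I_j(R)\le5\eta$. Since $\eta$ was arbitrary, the claim follows.

The function $I_0$ is continuous because $g\in\mathcal H$ is bounded, so it vanishes identically. The map $x\mapsto T_xg$ extends continuously to $\R^n$. Hence it has a jointly measurable version $g(x,\omega)$ with values in $[0,1]$. By continuity and Fubini's theorem, almost every $\omega$ satisfies
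\begin{equation}\label{eq:zero}
\int_{\R^n}\prod_{a=0}^kg(x+Rp_a,\omega)\,dx=0\qquad\text{for all }R\in SO(n,F).
\end{equation}
By Fatou's lemma, we can choose such an $\omega$ for which $\{x:g(x,\omega)>0\}$ has upper density at least $1/r$. Let $A$ be the set of Lebesgue density points of this set. It is Borel and has the same upper density.

Suppose that $x_0+R\M\subset A$ for some $R\in SO(n)$. Then $\bigcap_a(A-Rp_a)$ has positive measure in a small ball around $x_0$. This measure depends continuously on $R$, so it is also positive for some $R\in SO(n,F)$. This contradicts~\eqref{eq:zero} and proves Theorem~\ref{th:transfer}.

\subsection{Large simplices}\label{sec:large}

We now prove Theorem~\ref{th:main}. Put
\[
\delta=1-\frac kn,\qquad D=5\delta^{3/2}n^{1/9},\qquad \Delta=\frac{\delta^4}{D^3\log n},\qquad \lambda=\frac D{\delta n},\qquad \kappa=\frac D\Delta .
\]
Since $\delta\ge n^{-1/14}$, we have $D\ge\log n$ for large $n$. Note also that $\kappa=625\delta^2n^{4/9}\log n$ and $\lambda\le\kappa/n=o(1)$. All $o$-terms below are uniform in $k$. By Theorem~\ref{th:transfer}, it suffices to find a copy of $\triangle^k$ in every Borel set $A$ of upper density at least $e^{-D/5}$.

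\medskip\noindent\textbf{A sphere on which $A$ is almost isotropic.}
Averaging over the center, we find a sphere $S_0\subset\R^n$ with squared radius $e^\Delta/2$ on which $A$ has relative measure at least $e^{-D/4}$. Consider all spheres $S\subset S_0$ of positive radius $R(S)$ whose affine hull has dimension $d(S)\ge2$. Let $\sigma_S$ be the uniform probability measure on $S$, and give $S$ the score
\[
\log\sigma_S(A)+\lambda\,d(S)+\kappa\log R(S)^2 .
\]
The scores are bounded from above. Choose $S$ whose score is at least that of $S_0$ and within $\lambda$ of the supremum. Comparison with $S_0$ gives
\begin{equation}\label{eq:S}
\sigma_S(A)\ge e^{-D/4},\qquad d:=d(S)\ge n-\delta n/4,\qquad 1/2\le R(S)^2\le e^\Delta/2 .
\end{equation}
Identify $S$ with $S^{d-1}$, and consider the density $f=\mathbf 1_A/\sigma_S(A)$ on it.

Fix a unit vector $w$, and let $\varphi(t)$ be the average of $f$ over the slice $\langle y,w\rangle=t$. The score of this slice exceeds that of $S$ by at most $\lambda$. Hence $\varphi(t)\le e^{2\lambda}(1-t^2)^{-\kappa}$, and so
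\[
(\varphi(t)-1)_+\le\Big(2\lambda+\frac{\kappa t^2}{1-t^2}\Big)e^{2\lambda}(1-t^2)^{-\kappa}.
\]
Let $t=\langle y,w\rangle$ for a uniform $y\in S^{d-1}$. The density of $t$ is at most $\sqrt d\,(1-t^2)^{(d-3)/2}$. As $\kappa=o(d)$, we obtain
\[
\E\,(1+dt^2)(\varphi-1)_+=O\Big(\int_{-1}^1\sqrt d\,(1+dt^2)(\lambda+\kappa t^2)\,e^{-dt^2/4}\,dt\Big)=O(\kappa/n).
\]
Since $\E\varphi=1$, we also have $\E(1-\varphi)_+=O(\kappa/n)$. Moreover, $(1-\varphi)_+\le1$, and the event $dt^2>10\log n$ has probability $O(n^{-5})$. Therefore
\[
|w^TM(f)w|=\big|\E\,dt^2(\varphi-1)\big|=O(\kappa\log n/n).
\]
This holds for every $w$, so
\begin{equation}\label{eq:iso}
|M(f)|=O\big(\kappa\log n/\sqrt n\big)=O\big(\delta^2n^{-1/18}\log^2n\big)=o(\delta^2).
\end{equation}

\medskip\noindent\textbf{Correcting the radius.}
Define $\tau\ge0$ by $(1-\tau^2)R(S)^2=1/2$, so the slices of $S$ at height $\tau$ have radius exactly $1/\sqrt2$. By~\eqref{eq:S}, we have $\tau^2\le\Delta$. Apply Lemma~\ref{lem:slice} with $p=2$. Since $\ell/(d-1)\le\Delta$, we have $\beta_j\le(2\Delta)^{j/2}$ for all $j\le\ell$. As $\Delta D=o(1)$, summing the estimates of the lemma gives
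\[
\|q-1\|_2=O\big(\sqrt{\Delta D}\big)=o(1),\qquad
\|N\|_2\le2|M(f)|+O\big(D\sqrt{\Delta D}\big)=o(\delta^2).
\]
Here we used~\eqref{eq:iso} and $D\sqrt{\Delta D}=\delta^2/\sqrt{\log n}$. By Markov's inequality, some $x$ satisfies both $q(x)\ge1/2$ and $|N(x)|\le2\|N\|_2$. Thus $f^x$ is a density on a sphere of radius $1/\sqrt2$, it vanishes outside $A$, and
\[
f^x\le2e^{D/4}\le e^{D/3},\qquad |M(f^x)|=o(\delta^2).
\]

\medskip\noindent\textbf{Finding the simplex.}
Put $d_0=d-1$ and $d_1=d_0-k-1$. By~\eqref{eq:S}, we have $d_1\ge\delta n/2$, and so $\gamma=d_1/d_0\ge\delta/2$. Moreover, $D^8=5^8\delta^{12}n^{8/9}=o(\gamma^4d_0)$. Hence Theorem~\ref{th:sphere} applies to $f^x$. It gives $k+1$ points of $A$ at the ends of pairwise orthogonal radii of length $1/\sqrt2$, and these points form a copy of $\triangle^k$. This completes the proof of Theorem~\ref{th:main}. Theorem~\ref{th:dim} follows by taking $n=\lfloor k+2k^{13/14}\rfloor$.

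\medskip
We finish with the proof of~\eqref{eq:upper}. Fix a subspace $V\subset\R^n$ of dimension $v=n-k+1$. Every copy $\{x_0,\dots,x_k\}$ of $\triangle^k$ has an affine hull parallel to some unit vector $u\in V$. If $\bar x$ is its centroid, then $\sum_a\langle x_a-\bar x,u\rangle^2=1/2$. So the projections of some two vertices onto $V$ are at distance between $\sqrt{2/(k+1)}$ and $1$.

Tile $V$ with half-open cubes of side $\sqrt{2/((k+1)v)}$. Color each point of $\R^n$ by the index, modulo $n+2$ in each coordinate, of the cube containing its projection. Two points of one cube are at distance less than $\sqrt{2/(k+1)}$. Points of different cubes of one color are at distance more than $1$. Hence the two vertices above receive different colors.

\section{Open problems}

\noindent\textbf{1.} Is $\chi(\R^{2n},\triangle^n)$ exponential in $n$? The present method cannot show this as it stands. The error term in Lemma~\ref{lem:step} is a power of $D$ divided by $d^2$, and its sum over the steps is too large when $D$ is proportional to $d$.

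\medskip\noindent\textbf{2.} Is $n(k,r)-k$ bounded in terms of $r$ alone? Does $\chi(\R^n,\triangle^n)$ tend to infinity with $n$? By~\eqref{eq:upper}, it grows at most polynomially.

\medskip\noindent\textbf{3.} Does Theorem~\ref{th:dim} extend to all $k$-dimensional simplices that are images of $\triangle^k$ under linear maps of bounded condition number? By Theorem~\ref{th:transfer}, it would suffice to prove a density statement for measurable sets.

\end{document}
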